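\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\J}{\mathrm J}
\newcommand{\F}{\mathrm F}
\newcommand{\W}{\mathcal W}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mU}{\mathcal U}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

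\begin{document}

\title[Nonlinear elliptic operators in Calculus of Variations in $L^\infty$]{Existence, structure and generic uniqueness of minimisers for fully nonlinear and quasilinear operators in Calculus of Variations in $L^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimise $\|F(\cdot,u,\D u,\D^2u)\|_{L^\infty(\Om)}$ under clamped boundary conditions, where $F$ is a uniformly elliptic fully nonlinear operator in the plane or a quasilinear elliptic operator in any dimension. We assume neither convexity nor differentiability, so that planar Isaacs operators and the mean curvature operator are included. We prove that along every minimiser $F$ takes only the two values $\pm e$, with the sign prescribed by a solution of the adjoint linearised equation, and that the minimiser is classical outside a closed nullset. Minimisers exist under natural conditions and are absolute. They are unique for almost every prescribed right-hand side, but not for every one: uniqueness fails for Pucci operators arbitrarily close to the Laplacian, and also for semilinear operators, which answers a question of Katzourakis and Moser.
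\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Om\Subset\R^n$, $n\ge2$, be a connected open set with $C^3$ boundary and let $u_0\in C^3(\overline\Om)$. Consider a function $F=F(z,X)$, where $z=(x,\eta,\mathrm p)\in\overline\Om\times\R\times\R^n$ and $X$ is a symmetric $n\times n$ matrix. We write $\J^1u:=(\cdot,u,\D u)$, $\J^2u:=(\J^1u,\D^2u)$ and $\J^2_*u:=(u,\D u,\D^2u)$. The subject of this paper is the functional
\begin{equation}\label{1.1}
\F_\infty(u):=\|F(\J^2u)\|_{L^\infty(\Om)},\qquad u\in\W_{u_0}:=\bigcup_{p>n}\big(u_0+W^{2,p}_0(\Om)\big).
\end{equation}

For scalar supremal functionals of first order there is a mature theory, which goes back to Aronsson \cite{A} and Jensen \cite{Jen}. There, minimisers are far from unique, and only the absolute ones need solve an equation. Katzourakis and Moser \cite{KM1,KM2,KM3} found that second order problems are much more rigid when the Hessian enters through a fixed \emph{linear} elliptic operator. In \cite{KM3} they treat $F(\cdot,u,\D u,A:\D^2u)$ with a constant matrix $A>0$. They show that $|F|$ is constant along a minimiser, that the sign of $F$ is that of a solution to a linear equation, and that minimisers are unique under convexity assumptions. They also point out that a general theory is lacking, and that their results do not directly apply to the curvature problems which inspired them.

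Our aim is to develop such a theory for operators with a \emph{nonlinear principal part}, such as those of Pucci, Bellman and Isaacs, or the mean curvature. The existing method then meets three obstacles. The functional is not level convex, so its $L^p$ approximations need not be weakly lower semicontinuous. The argument that stops the multiplier from escaping to $\p\Om$ relies on linearity. Finally, the linearised operator is too rough for the classical unique continuation theorems.

Throughout, we assume that for every $R>0$ there are $0<\lambda\le\Lambda$ and $L>0$ such that
\begin{equation}\label{1.2}
\left\{\begin{aligned}
&\lambda\tr Y\le F(z,X+Y)-F(z,X)\le\Lambda\tr Y,\\
&|F(z,X)-F(z',X)|\le L|z-z'|(1+|X|),
\end{aligned}\right.
\end{equation}
for $|z|,|z'|\le R$, all $X$ and all $Y\ge0$. We also assume \emph{one} of the following:
\begin{itemize}
\item[(P)] $n=2$;
\item[(Q)] $F(z,X)=\Phi(z,A(z):X)$, where $A$ is a locally Lipschitz map into the positive definite symmetric matrices.
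\end{itemize}
No convexity is required. Case (Q) with constant $A$ is the class of \cite{KM3}, except that we ask for more regularity in $x$ and of the boundary data.

\begin{definition}
Let $u\in\W_{u_0}$ have $\F_\infty(u)<\infty$. It is a \emph{global minimiser} if it minimises $\F_\infty$ in $\W_{u_0}$. Following \cite{KM3}, it is a \emph{(strict) narrow minimiser} if it is a (strict) minimiser among the elements of $\W_{u_0}$ in some $C^1(\overline\Om)$-neighbourhood of $u$. It is an \emph{absolute minimiser} if $\|F(\J^2u)\|_{L^\infty(O)}\le\|F(\J^2(u+\phi))\|_{L^\infty(O)}$ for all open $O\subseteq\Om$ and all $\phi\in W^{2,p}_0(O)$, $p>n$.
\end{definition}

We denote by $\p_*F$ the generalised gradient of Clarke \cite{Cl} with respect to $(\eta,\mathrm p,X)$. For $F\in C^1$ it consists of the single triple $(\p_\eta F,\p_{\mathrm p}F,\p_XF)$. Our principal result is the following.

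\begin{theorem}[Necessity of the equations and partial regularity]\label{T1}
Let $u_\infty$ be a narrow minimiser of \eqref{1.1} with $e_\infty:=\F_\infty(u_\infty)>0$. Then there exist $f_\infty\in L^1(\Om)$ and a measurable selection $(c,b,a)\in\p_*F(\J^2u_\infty)$ such that $f_\infty\ne0$ a.e., $bf_\infty$ and $cf_\infty$ are integrable, and
\begin{align}
F(\J^2u_\infty)&=e_\infty\sgn(f_\infty)&&\text{a.e.\ in }\Om,\label{1.3}\\
\dv\dv(af_\infty)-\dv(bf_\infty)+cf_\infty&=0&&\text{in the distributions on }\Om.\label{1.4}
\end{align}
There is a relatively closed nullset $\Sigma\subseteq\Om$ such that in $\Om\setminus\Sigma$ the function $F(\J^2u_\infty)$ is locally constant and $u_\infty$ is locally $C^{2,\gamma}$ for some $\gamma>0$, and $C^\infty$ if $F$ is. In case \emph{(Q)}, $\Sigma$ is countably $(n-1)$-rectifiable.
\end{theorem}

In particular $|F(\J^2u_\infty)|$ is constant, which is the contracted form of the Aronsson equation. For the supremands of \cite{KM3}, the pair $(u_\infty,f_\infty\p_\xi F)$ solves the system found there.

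As an example of (Q), take the mean curvature $\dv\big(\D u/\sqrt{1+|\D u|^2}\big)$. A minimising graph then consists of pieces of constant mean curvature $\pm e_\infty$, and \eqref{1.4} is the Jacobi equation. Up to sign, the scalar curvature of $e^{2u}\mathfrak g$, for a smooth metric $\mathfrak g$ on $\overline\Om$, is another example.

\begin{theorem}[Existence and absolute minimality]\label{T2}
\emph{(i)} Suppose that $\lambda,\Lambda$ do not depend on $R$, that $|F(z,0)|\le C(1+|z|)$, and that either \emph{(P)} holds or \emph{(Q)} holds with $A=A(x)$. Then a global minimiser exists.

\emph{(ii)} If $u_*\in C^3(\overline\Om)$ solves $F(\J^2u_*)=0$, then a narrow minimiser exists whenever $\|u_0-u_*\|_{C^2(\overline\Om)}$ is small enough.

\emph{(iii)} Every global minimiser is an absolute minimiser.
\end{theorem}

The next result gives the uniqueness conclusions of \cite{KM3} with no convexity at all, for almost every right-hand side $g$.

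\begin{theorem}[Generic uniqueness]\label{T3}
Let $k\ge1$. For all $g\in C^k(\overline\Om)$ outside a set which is null for every non-degenerate Gaussian measure, the functional $u\mapsto\|F(\J^2u)-g\|_{L^\infty(\Om)}$ has at most one global minimiser in $\W_{u_0}$, and all its narrow minimisers are strict.
\end{theorem}

The exceptional set has dense complement, but it need not be empty.

\begin{theorem}[Failure of uniqueness]\label{T4}
\emph{(i)} Let $\Om=\{1<|x|<3\}\subseteq\R^2$, $0<\e<1$ and $F(X)=(1-\e)\kappa_1+(1+\e)\kappa_2$, where $\kappa_1\le\kappa_2$ are the eigenvalues of $X$. There is a smooth radial $u_0$ for which no global minimiser is radial. Hence there is a continuum of global minimisers. The same holds for some real analytic, convex, rotation invariant $F$.

\emph{(ii)} For every $n\ge2$ and every $\Om$, there is $B\in C_c^\infty(\Om\times\R)$ such that $\|\Delta u+B(\cdot,u)\|_{L^\infty(\Om)}$ has at least two global minimisers with $u_0=0$.
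\end{theorem}

Part (ii) and Theorem \ref{T3} settle the question of uniqueness for semilinear operators, left open in \cite{KM2}. One natural case is \emph{not} settled here: for fully nonlinear $F$ and $n\ge3$ we do not prove that $f_\infty\neq0$ a.e. Remark \ref{R} records what our method gives in that case.

We now describe the method, which uses no $L^p$ minimisers. The maximum principle takes the place of convexity: a function with $|F|\le\ell$ can be inserted between a subsolution of $F=-\ell$ and a supersolution of $F=\ell$. Combining this with a sliding of the domain, we show that a violation of the bound $|F|\le\ell$ can be repaired at a cost proportional to its $L^p$ norm, \emph{without changing the Cauchy data} (Proposition \ref{penalty}). Thus the $L^\infty$ problem has an exact penalisation in $L^p$. The multiplier $f_\infty$ then comes from the Hahn--Banach theorem, and cannot concentrate on $\p\Om$. That it vanishes only on a nullset follows from quasiregular mappings in case (P), and from unique continuation for log-Lipschitz coefficients in case (Q).

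Let us place this among earlier work. For general dependence on the Hessian, Katzourakis and Pryer \cite{KP} and Dutton and Katzourakis \cite{DuK} obtained minimisers under convexity-type assumptions, and absolute minimisers when $n=1$. Linear elliptic systems are treated in \cite{CKM}. Two-valued or three-valued curvature was found for conformal metrics by Moser and Schwetlick \cite{MS} and Sakellaris \cite{S}, for curves by Moser \cite{Mo}, and for closed surfaces of small energy by Gallagher and Moser \cite{GM}. These are constrained problems, which are not contained in ours. To our knowledge, Theorems \ref{T1}--\ref{T3} are new for every operator that is genuinely fully nonlinear.

Several ingredients are borrowed. The insertion is a form of the method of sub- and supersolutions, in the spirit of Ilmanen's lemma \cite{I}. A boundary layer of low energy is used in \cite{KM1,KM2}, and recalls Strebel's frame mappings \cite{St}. Exact penalisation is a classical idea in optimisation \cite{Cl}. In the plane we rely on a theorem of J\"a\"askel\"ainen \cite{Ja}, and we remove lower order terms by means of local solutions, much as in \cite{Al}. Unique continuation for log-Lipschitz coefficients is due to Tarama \cite{T} in the weak form, and to Jeznach \cite{Je} in the strong form for $\dv(a\D f)=0$. Since we need unbounded lower order terms, we give a proof.

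Section \ref{S2} contains the auxiliary results, and Section \ref{S3} the proofs of the theorems.

\section{Preliminaries and auxiliary results}\label{S2}

\subsection{Notation and elliptic estimates}
The constants in \eqref{1.2} always refer to an $R$ which bounds all the first order jets under consideration. We write $\|\cdot\|_p$ for $L^p$ norms and $p'=p/(p-1)$. A symmetric matrix field $a$ is \emph{elliptic} if it is measurable and $\lambda I\le a\le\Lambda I$. The Pucci operators $\mM^+(Y)$ and $\mM^-(Y)$ are the supremum and the infimum of $a:Y$ over such matrices. By \eqref{1.2},
\begin{equation}\label{2.1}
F(\J^2w_1)-F(\J^2w_2)=\mL(w_1-w_2),\qquad \mL w:=a:\D^2w+b\cdot\D w+cw,
\end{equation}
with $a$ elliptic and $|b|+|c|\le 2L(1+|\D^2w_2|)$. In case (Q), $\Phi(z,\cdot)$ is increasing and bi-Lipschitz, and $a$ is a scalar multiple of $A(\J^1w_1)$. We use the following standard facts, where $p>n$.

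\begin{itemize}
\item[(F1)] If $O$ is open and bounded, $a$ is elliptic, $b\in L^n(O)$, and $w\in W^{2,n}_\loc(O)\cap C(\overline O)$ satisfies $a:\D^2w+b\cdot\D w\ge h$ in $O$ and $w\le0$ on $\p O$, then $\sup w\le C\|h\|_n$ \cite[Th.\ 9.1]{GT}.
\item[(F2)] Let $n=2$, let $p$ be close enough to $2$ in terms of $\lambda,\Lambda$, and let $O$ be $\Om$ or a disc. Then $w\mapsto a:\D^2w$ is an isomorphism $W^{2,p}\cap W^{1,p}_0(O)\to L^p(O)$, with bounds uniform over elliptic $a$. See \cite{Ca,DK} for the basic estimate, which passes to $O$ by flattening, odd reflection and (F1).
\item[(F3)] If $G$ is uniformly elliptic and convex or concave, $G(0)=0$ and $h\in L^p(\Om)$, then $G(\D^2w)=h$ has a solution with $w=u_0$ on $\p\Om$ and $\|w\|_{W^{2,p}}\le C(\|h\|_p+\|u_0\|_{W^{2,p}})$ \cite{W}.
\item[(F4)] Let $G(z,X)$ be continuous and non-decreasing in $X$. If $w_j,w\in W^{2,p}$, $w_j\to w$ in $C^1$ and $G(\J^2w_j)\le\e_j\to0$ a.e., then $G(\J^2w)\le0$ a.e. The same holds for the reverse inequalities. Indeed, in $W^{2,p}$ these inequalities are equivalent to their viscosity versions \cite{Li}, which are stable.
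\end{itemize}

\begin{lemma}\label{dirichlet}
Let $u\in C^1(\overline\Om)$ and let $p>n$ be close enough to $n$. There are $\varrho_0,C>0$, independent of $u_0$, with the following property. For each continuous $\zeta$ with $|\zeta-(u,\D u)|\le2\varrho_0$ and each $h\in L^p(\Om)$, the problem
\[
F(\cdot,\zeta,\D^2w)=h\ \text{ in }\Om,\qquad w=u_0\ \text{ on }\p\Om,
\]
has a unique solution in $W^{2,n}(\Om)\cap C(\overline\Om)$. It satisfies $\|w\|_{W^{2,p}}\le C(1+\|u_0\|_{W^{2,p}}+\|h\|_p)$, and $(\zeta,h)\mapsto w$ is continuous from $C^0\times L^p$ to $C^1(\overline\Om)$.
\end{lemma}

\begin{proof}
In case (P), put $G_t(w):=tF(\cdot,\zeta,\D^2w)+(1-t)\lambda\Delta w$. By (F2), $\|w_1-w_2\|_{W^{2,p}}\le C\|G_t(w_1)-G_t(w_2)\|_p$ if $w_1=w_2$ on $\p\Om$. Since $G_t-G_{t'}$ has Lipschitz constant at most $C|t-t'|$, the contraction principle carries solvability from $t=0$ to $t=1$, and the bound follows. In case (Q), the equation is the linear equation $A(\cdot,\zeta):\D^2w=\Phi(\cdot,\zeta,\_)^{-1}(h)$. Its coefficients are within $C\varrho_0$ of the continuous field $A(\J^1u)$, so \cite[Th.\ 9.15]{GT} and a Neumann series apply. Uniqueness and continuity in $C^0$ follow from (F1). Continuity in $C^1$ follows by interpolation.
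\end{proof}

\begin{lemma}\label{loglip}
In case \emph{(Q)}, let $u\in\W_{u_0}$ and $\F_\infty(u)<\infty$. Then $u\in W^{2,q}(\Om)$ for all $q<\infty$. Moreover, $A(\J^1u)$ extends to a positive definite field $a$ near $\overline\Om$ which lies in every $W^{1,q}$ and is log-Lipschitz: $|a(x)-a(y)|\le C|x-y|\log(1/|x-y|)$ for small $|x-y|$.
\end{lemma}

\begin{proof}
Extend $u_0$ as a $C^3$ function, $u$ by $u_0$, and $A$ as a locally Lipschitz map. Near $\overline\Om$, the field $a:=A(\J^1u)$ is continuous and positive, and $a:\D^2u$ is bounded. So $u\in W^{2,q}$ there for all $q$ \cite[Ch.\ 9]{GT}. For fixed $y$ we have $a(y):\D^2u=h_1+h_2$, with $h_1$ bounded and $|h_2|\le C|\cdot-y|^{1/2}|\D^2u|$. Represent $u$ locally by the fundamental solution of $a(y):\D^2$ and let $r=|x-y|$. Then $h_1$ contributes at most $Cr\log(1/r)$ to $|\D u(x)-\D u(y)|$. By H\"older's inequality with $q>2n$, the term $h_2$ contributes at most $Cr$.
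\end{proof}

\subsection{Unique continuation and nodal sets}

\begin{proposition}\label{plane}
Let $U\subseteq\R^2$ be a domain and let $\mL$ be as in \eqref{2.1}, with $a$ elliptic and $b,c\in L^p_\loc(U)$, where $p>2$ is close enough to $2$ in terms of $\lambda,\Lambda$.

\emph{(i)} If $w\in W^{2,p}_\loc(U)$ solves $\mL w=0$ and vanishes on a non-empty open set, then $w\equiv0$.

\emph{(ii)} If $f\in L^{p'}_\loc(U)\setminus\{0\}$ and $\int f\mL\phi=0$ for all $\phi\in C^\infty_c(U)$, then $f\ne0$ a.e. Further, almost every point has a neighbourhood in which $\sgn(f)$ is a.e.\ constant.
\end{proposition}

\begin{proof}
\step1 By connectedness it suffices to argue in a small disc around an arbitrary point. After rescaling, this disc is $B_1$ and $\|b\|_p+\|c\|_p$ is as small as we wish. By (F2) and a Neumann series, $\mL$ has solutions $y_0,y_1,y_2$ which are close to $1,x_1,x_2$ in $W^{2,p}(B_1)\subseteq C^1(\overline{B_1})$. Then $Y:=(y_1,y_2)/y_0$ is a diffeomorphism, and
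\begin{equation}\label{2.2}
\mL(y_0\,\phi\circ Y)=y_0\,(\tilde a:\D^2\phi)\circ Y,\qquad\tilde a\circ Y:=\D Y\,a\,\D Y^\top.
\end{equation}
Indeed, the two sides have the same principal part and both vanish for affine $\phi$. We have $\frac\lambda2I\le\tilde a\le2\Lambda I$. We regard the variable $y=Y(x)$ as complex.

In (i), write $w=y_0\,\phi\circ Y$. Then $\tilde a:\D^2\phi=0$, so $\p\phi$ is quasiregular. It is therefore constant or has discrete fibres \cite[Ch.\ 5]{AIM}, which proves (i).

\step2 In (ii), put $\sigma:=\tilde a\,(fy_0/\det\D Y)\circ Y^{-1}$. By density, compactly supported $W^{2,p}$ functions are admissible tests, so \eqref{2.2} gives $\dv\dv\sigma=0$. This is the Saint-Venant condition for the cofactor matrix of $\sigma$. Hence, in any disc in $Y(B_1)$, that matrix is the symmetric gradient of a map $V$, and $V\in W^{1,p'}_\loc$ by Korn's inequality. In complex notation,
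\[
\re\p V=\tfrac12\tr\sigma,\qquad|\bar\p V|\le k|\re\p V|,\qquad k:=\frac{4\Lambda-\lambda}{4\Lambda+\lambda}.
\]
We take $p$ so close to $2$ that $p'>1+k$. Then $V\in W^{1,2}_\loc$ by \cite{AIS}. J\"a\"askel\"ainen's theorem \cite{Ja} states that a $W^{1,2}_\loc$ solution of $\bar\p g=\mu\operatorname{Im}\p g$ in a domain, with $\|\mu\|_\infty<1$, has $\operatorname{Im}\p g$ either identically zero or a.e.\ non-zero. Applied to $g=iV$, it shows that locally $f=0$ a.e.\ or $f\ne0$ a.e. By connectedness, $f\ne0$ a.e.

\step3 At almost every point, $V$ is differentiable with $\re\p V\ne0$ and $|\bar\p V|\le k|\re\p V|$. Suppose that the origin is such a point, with $V(0)=0$ and, say, $\re\p V(0)>0$. For small $r$ we have $|V(y)|\le C|y|$ in $B_r$ and $\re(V(y)/y)\ge c>0$ on $\p B_r$.

For every $t\in\R$, the map $V_t:=V-ity$ is quasiregular. On $\p B_r$ it has winding number one and satisfies $|V_t|\ge c'(1+|t|)r$. Choose $r'<r$, independent of $t$, so that $|V_t|<c'(1+|t|)r$ in $B_{r'}$. Then $V_t$ has degree one on $B_r$ at each point of $V_t(B_{r'})$. As all its local indices are positive, $V_t$ is injective in $B_{r'}$.

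This holds for all $t$, so $\re\big((V(y)-V(y'))/(y-y')\big)\neq0$ for distinct $y,y'\in B_{r'}$. The set of such pairs is connected, so this quantity has one sign. Letting $y'\to y$ and averaging over directions, we find that $\re\p V$ has one sign a.e.\ in $B_{r'}$.
\end{proof}

\begin{proposition}\label{sucp}
Let $U\subseteq\R^n$ be a domain, and let $a$ be symmetric, positive definite and locally log-Lipschitz. Suppose that $b_1,b_2,c\in L^q_\loc(U)$ and $f\in W^{1,q}_\loc(U)$ for all $q<\infty$, that $f\not\equiv0$, and that
\[
\mL f:=\dv(a\D f+b_1f)+b_2\cdot\D f+cf=0.
\]
Then $\{f=0\}$ is countably $(n-1)$-rectifiable.
\end{proposition}

\begin{proof}
In Steps 1--4 we show that $f$ vanishes to finite order at every point. For this we may add a dummy variable, so we assume $n\ge3$. We work in a relatively compact subdomain, on which $\|f\|_2\le1$.

\step1 Let $P=\dv(\bar a\D\,\cdot)$, with $\bar a$ symmetric, uniformly elliptic and $1$-Lipschitz in $B_1$. For a weight $\mu$ and $\tau\geq1$ put
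\[
\mN_\mu(v)^2:=\int\mu^2\big(|\D v|^2+\tau^2|x|^{-2}v^2\big).
\]
We use the Carleman estimate of Escauriaza and Vessella in the form given in \cite{NRT}. There is a function $\varpi$ with $|x|/K\le\varpi\le K|x|$ and $|\D\varpi|\le K$ such that, with $\omega:=\varpi^{-\tau}$ and $[v]:=\mN_{|x|^{1/2}\omega}(v)$,
\begin{equation}\label{2.3}
\tau^{1/2}[v]\le C\big\||x|\,\omega Pv\big\|_2
\end{equation}
for all $\tau\ge\tau_0$ and all $v\in W^{2,2}$ supported in $B_1\setminus\{0\}$. The constants $K,C,\tau_0\ge1$ depend only on $n$ and the ellipticity.

Let $\|G\|_*$ be the supremum of $\langle G,\phi\rangle$ over $\phi\in C^\infty_c(B_1\setminus\{0\})$ with $\mN_{1/\omega}(\phi)\le1$. We claim that
\begin{equation}\label{2.4}
[v]\le C\tau^{1/2}\|Pv\|_*
\end{equation}
for $v\in W^{1,2}$ supported in $\{r\le|x|\le\frac12\}$, uniformly in $r>0$. On the annulus $\{r/4<|x|<1\}$, solve $Py-M\tau^2|x|^{-2}y=Pv$ in $W^{1,2}_0$. Since $|\D\log\omega|\le C\tau/|x|$, testing with $\omega^2y$ gives $\mN_\omega(y)\le C\|Pv\|_*$ for a large fixed $M$. Let $\xi$ be a cut-off function in this annulus, equal to $1$ near the support of $v$, with $|\D^j\xi|\le C|x|^{-j}$ for $j\le2$. Then
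\[
P(v-\xi y)=-M\tau^2|x|^{-2}\xi y-2\bar a\D\xi\cdot\D y-yP\xi\in L^2.
\]
So $v-\xi y\in W^{2,2}$, and \eqref{2.3} yields $[v-\xi y]\le C\tau^{1/2}\mN_\omega(y)$. As $[\xi y]\le C\mN_\omega(y)$, we obtain \eqref{2.4}.

\step2 Fix $x_0$ in a compact set and a small $\rho>0$. Let $a^\e$ be the mollification of $a$ at the scale $\e:=e^{-\kappa/\rho}$, and set
\[
\bar a(x):=a^\e(x_0+\rho x)-a^\e(x_0)+a(x_0).
\]
Since $|\D a^\e|\le C\log(1/\e)$, this is $1$-Lipschitz for a small fixed $\kappa>0$. Let $\tau_0\le\tau\le T:=\e^{-1/2}$. The log-Lipschitz bound gives
\[
|a(x_0+\rho x)-\bar a(x)|\le C\min\{\e,\rho|x|\}^{3/4}\le C\rho^{1/2}\tau^{-1/2}|x|^{1/2}.
\]
We rescale $B_\rho(x_0)$ to $B_1$ and keep the notation. The lower order coefficients then have $L^{2n}$ norms at most $C\rho^{1/2}$. By the inequalities of H\"older and Sobolev,
\[
\big\|m|x|^{-1/2}\psi\big\|_2\le\|m\|_{2n}\big\|\psi/|x|\big\|_2^{1/2}\|\psi\|_{2n/(n-2)}^{1/2}\le C\tau^{-1/2}\|m\|_{2n}\,\mN_1(\psi).
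\]
In $\langle(\mL-P)v,\phi\rangle$, we use this with $\psi=|x|^{1/2}\omega v$ for the terms with $b_1$ and $c$, and with $\psi=\phi/\omega$ for the term with $b_2$. We obtain $\|(\mL-P)v\|_*\le C\rho^{1/2}\tau^{-1/2}[v]$. Hence, for small $\rho$, \eqref{2.4} holds with $\mL$ in place of $P$.

\step3 Let $s:=1/(8K^2)$ and $0<r\le s/8$. Take $v=\xi f$, where $\xi$ is a standard cut-off function equal to $1$ on $\{2r\le|x|\le\frac14\}$ and supported in $\{r\le|x|\le\frac12\}$. Then
\[
\langle\mL v,\phi\rangle=\int\big(-fa\D\phi+\phi\,a\D f+f\phi\,(b_1+b_2)\big)\cdot\D\xi.
\]
By the inequalities of Caccioppoli and Sobolev,
\[
\|\mL v\|_*\le Cr^{-1}(K/r)^\tau\|f\|_{L^2(B_{4r})}+C(4K)^\tau\|f\|_{L^2(B_1)}.
\]
Also $[v]\ge\tau(Ks)^{-\tau}\|f\|_{L^2(B_s\setminus B_{2r})}$. In the original variables, this gives
\begin{equation}\label{2.5}
\|f\|_{L^2(B_{s\rho}(x_0))}\le Cr^{-\tau-1}\|f\|_{L^2(B_{4r\rho}(x_0))}+C2^{-\tau},\qquad\tau_0\le\tau\le T.
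\end{equation}

\step4 Suppose that $f$ vanishes to infinite order at $x_0$. Taking $\tau=T$ and $r\to0$ in \eqref{2.5}, we get $\|f\|_{L^2(B_{s\rho}(x_0))}\le e^{-T/2}$ for all small $\rho$.

Next use \eqref{2.5} with $r=s/8$ and with $\tau$ a small fixed multiple of $t$. This yields constants $\theta\in(0,1)$ and $t_0$ such that, if $t_0\le t\le T$ and $|x'-x|\le s\rho/2$, then
\[
\|f\|_{L^2(B_{s\rho}(x))}\le e^{-t}\quad\Longrightarrow\quad\|f\|_{L^2(B_{s\rho}(x'))}\le e^{-\theta t}.
\]
Fix a small $\ell\le\kappa s/(8|\log\theta|)$. Any $x\in B_\ell(x_0)$ is reached from $x_0$ in $j\le1+2\ell/(s\rho)$ such steps, and $\theta^jT\ge\theta e^{\kappa/(4\rho)}$. Covering $B_\ell(x_0)$ by $C\rho^{-n}$ balls, we obtain
\[
\|f\|_{L^2(B_\ell(x_0))}\le C\rho^{-n}\exp\big(-\tfrac\theta2e^{\kappa/(4\rho)}\big)\longrightarrow0\quad\text{as }\rho\to0.
\]
Since $\ell$ is locally uniform and $U$ is connected, $f\equiv0$, a contradiction.

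\step5 We finish with a classical argument (compare \cite{HS}). Let $f(0)=0$ and, after a linear change of variables, $a(0)=I$. By Step 4 there is $\gamma>0$ such that $\gamma':=\gamma+\frac12$ is not an integer and $f$ is $O(|x|^\gamma)$ but not $O(|x|^{\gamma'})$.

The functions $f_r:=r^{-\gamma}f(r\,\cdot)$ are bounded in $W^{1,4n}(B_1)$ by interior estimates. They solve $\Delta f_r=\dv G_1+G_0$ with $\|G_0\|_{2n}+\|G_1\|_{2n}\le Cr^{1/2}$. Thus the harmonic replacement $H_r$ of $f$ in $B_r$ satisfies $|f-H_r|\le Cr^{\gamma'}$, and so $|\D^j(H_r-H_{r/2})|\le C_jr^{\gamma'-j}$ in $B_{r/4}$. Sum these bounds over dyadic $r$, towards small scales for $j<\gamma'$ and towards large scales for $j>\gamma'$. This gives $f=Q+O(|x|^{\gamma'})$ for a polynomial $Q$ of degree less than $\gamma'$, and $Q\ne0$ by the choice of $\gamma$.

Near $0$, the set $\{f=0\}$ therefore avoids a double cone around any direction in which the lowest homogeneous part of $Q$ is non-zero. A set with this property at each of its points is covered by countably many Lipschitz graphs \cite[Lemma 15.13]{Ma}.
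\end{proof}

\begin{corollary}\label{cauchy}
If $u_1,u_2\in\W_{u_0}$ and $F(\J^2u_1)=F(\J^2u_2)\in L^\infty(\Om)$, then $u_1=u_2$.
\end{corollary}

\begin{proof}
By \eqref{2.1}, the function $u_1-u_2$, extended by zero, solves a linear equation in a connected neighbourhood of $\overline\Om$. In case (P), apply Proposition \ref{plane}(i). In case (Q), divide by a scalar function so that $a=A(\J^1u_1)$, and write $a:\D^2w=\dv(a\D w)-\dv a\cdot\D w$. Then Lemma \ref{loglip} and Proposition \ref{sucp} apply.
\end{proof}

\subsection{Insertion between barriers}

\begin{lemma}\label{insertion}
Let $u,p$ be as in Lemma \ref{dirichlet}, and let $\varrho,M>0$. There is $\e_1>0$ with the following property. Suppose that $\ell\ge0$, $\ell+\|g\|_\infty\le M$, and that $\psi_\pm\in u_0+W^{2,p}_0(\Om)$ satisfy $\|\psi_\pm-u\|_{C^1}\le\e_1$ and
\[
\psi_-<\psi_+,\qquad F(\J^2\psi_+)-g\le\ell,\qquad F(\J^2\psi_-)-g\ge-\ell\qquad\text{in }\Om.
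\]
Then there is $w\in u_0+W^{2,p}_0(\Om)$ with $\|w-u\|_{C^1}<\varrho$ and $\|F(\J^2w)-g\|_\infty\le\ell$.
\end{lemma}

\begin{proof}
We may assume $\e_1\le\varrho\le\varrho_0$. For $y\in C^1(\overline\Om)$ let $\hat y:=\max\{\psi_-,\min\{y,\psi_+\}\}$, and let $\pi(\D y)$ be the pointwise projection of $\D y$ onto the closed ball of radius $\varrho_0$ around $\D u$. Let $Ty$ be the solution $w$ of
\[
F\big(\cdot,\hat y,\pi(\D y),\D^2w\big)=g+\ell\,\frac{2\hat y-\psi_+-\psi_-}{\psi_+-\psi_-}\ \text{ in }\Om,\qquad w=u_0\ \text{ on }\p\Om.
\]
The fraction takes values in $[-1,1]$. By Lemma \ref{dirichlet} and dominated convergence, $T$ is continuous on $C^1(\overline\Om)$, and its range is bounded in $W^{2,p}$ independently of $\e_1$. Schauder's theorem gives a fixed point $w$.

In the open set $\{w>\psi_+\}$ we have $F(\cdot,\psi_+,\pi(\D w),\D^2w)=g+\ell\ge F(\J^2\psi_+)$. Since $\pi(\D\psi_+)=\D\psi_+$, it follows that, for some elliptic $a$,
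\[
a:\D^2(w-\psi_+)\ge-L(1+|\D^2\psi_+|)\,|\D(w-\psi_+)|.
\]
By (F1) this set is empty. Likewise $w\ge\psi_-$. Hence $w$ has the same Cauchy data as $\psi_\pm$, and $\|w-u\|_\infty\le\e_1$. By interpolation, $\|w-u\|_{C^1}<\varrho$ if $\e_1$ is small. So the truncations are inactive, and $|F(\J^2w)-g|\le\ell$.
\end{proof}

\subsection{Exact penalisation}

The following estimate is the core of the paper.

\begin{proposition}\label{penalty}
Let $u\in u_0+W^{2,p}_0(\Om)$, with $p$ as in Lemma \ref{dirichlet} and $e:=\F_\infty(u)\in(0,\infty)$. For every $\varrho>0$ there are $K,\e_0>0$ with the following property. If $v\in u_0+W^{2,p}_0(\Om)$, $\ell\in\R$ and $g\in C^1(\overline\Om)$ satisfy
\[
\|v-u\|_{W^{2,p}}+|\ell-e|+\|g\|_{C^1}\le\e_0,
\]
then there is $w\in u_0+W^{2,p}_0(\Om)$ with $\|w-u\|_{C^1}<\varrho$ and
\[
\|F(\J^2w)-g\|_\infty\le\ell+K\big\|\big(|F(\J^2v)-g|-\ell\big)_+\big\|_p.
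\]
\end{proposition}

\begin{proof}
\step1 Let $d$ be the signed distance to $\p\Om$, positive in $\Om$. For $x\in\p\Om$, the function $t\mapsto F(\J^1u_0,\D^2u_0+t\,\D d\otimes\D d)(x)$ has a unique zero, which is continuous in $x$. Approximate this zero uniformly on $\p\Om$ by a smooth function $\mu$ supported near $\p\Om$. Replacing $u_0$ by $u_0+\frac12\mu d^2\in C^3(\overline\Om)$, we keep the same Cauchy data and achieve $|F(\J^2u_0)|\le e/8$ near $\p\Om$. Subtracting $u_0$ from the unknown preserves \eqref{1.2}, (P) and (Q), so we may assume that $u_0=0$.

Put $G:=F-g$ and $t:=\|(|G(\J^2v)|-\ell)_+\|_p$. For small $\e_0$, the operator $G$ satisfies \eqref{1.2} with $L+1$ in place of $L$, we have $\ell\ge e/2$, and $|G(x,0,0,0)|\le e/4$ in a fixed neighbourhood of $\p\Om$. Moreover $t\le C\e_0$. If $t=0$, take $w=v$. Otherwise set
\[
\delta:=4t/\theta,\qquad\Om_\delta:=\{d>\delta\}.
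\]
We will choose first $\theta\in(0,1)$, then a number $M$, and finally $\e_0$, so that $\delta$ is as small as needed. The constants $C_i$ below do not depend on these choices.

\step2 We slide $v$ inwards. Let $\Xi\in C^2_c(\R^n;\R^n)$ equal $-\D d$ near $\p\Om$. Then $\Psi(x):=x+\delta\,\Xi(x)$ is a diffeomorphism of $\R^n$ which maps $\Om_\delta$ onto $\Om$. Extend $v$ by zero and set
\[
\tilde v:=v\circ\Psi,\qquad m:=1+|\D^2v|\circ\Psi.
\]
Let $E_0:=(|G(\J^2v)|-\ell)_+\circ\Psi$ in $\Om_\delta$, and $E_0:=0$ elsewhere. Then $0<\|E_0\|_p\le2t$. The chain rule and \eqref{1.2} give $1+|\D^2\tilde v|\le C_1m$ and
\begin{equation}\label{2.6}
|G(\J^2\tilde v)|\le\ell+E_0+C_1\delta m\ \text{ in }\Om_\delta,\qquad|G(\J^2\tilde v)|\le e/4\ \text{ in }\Om\setminus\Om_\delta.
\end{equation}
In the layer $\Om\setminus\Om_\delta$ we have $\tilde v=0$ and $m=1$.

\step3 Put $C_2:=(L+2)C_1$. We have
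\[
\|(m-M)_+\|_p\le2\|(1+|\D^2u|-M)_+\|_p+2\e_0.
\]
So, given $\theta$, we can choose $M\ge1$ and $\e_0$ such that $E:=E_0+C_2\delta(m-M)_+$ satisfies $\|E\|_p\le\theta\delta$. By (F3), there is $\beta_0\in W^{2,p}\cap W^{1,p}_0(\Om)$ with
\[
\mM^+(\D^2\beta_0)=-E,\qquad\|\beta_0\|_{C^1}\le C_3\theta\delta.
\]
The strong maximum principle gives $0<\beta_0\le C_3\theta\delta d$ in $\Om$.

Fix a smooth $\chi$ on $[0,\infty)$ with $\chi(0)=0$, $\chi>0$ on $(0,1)$ and $\chi=1$ on $[1,\infty)$. Then $\beta:=\chi(d/\delta)\beta_0$ lies in $W^{2,p}_0(\Om)$ and is positive in $\Om$. By the product rule and the sublinearity of $\mM^+$,
\[
\|\beta\|_{C^1}\le C_4\theta\delta,\qquad\mM^+(\D^2\beta)=-E\ \text{ in }\Om_\delta,\qquad\mM^+(\D^2\beta)\le C_4\theta\ \text{ in }\Om\setminus\Om_\delta.
\]
We fix $\theta$ so that $C_4\theta\le\min\{1,e/8\}$.

\step4 Let $\psi_\pm:=\tilde v\pm\beta$. By \eqref{1.2},
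\[
\pm G(\J^2\psi_\pm)\le|G(\J^2\tilde v)|+\mM^+(\D^2\beta)+(L+1)C_1\delta m.
\]
By \eqref{2.6}, in $\Om_\delta$ the right-hand side is at most
\[
\ell+C_2\delta m-C_2\delta(m-M)_+\le\ell+C_2M\delta.
\]
In the layer it is at most $e/4+e/8+C_2\delta\le\ell$. Finally, $v$ is bounded in $C^{1,1-n/p}(\R^n)$, so $\|\psi_\pm-u\|_{C^1}\to0$ as $\e_0\to0$. Lemma \ref{insertion}, at the level $\ell+C_2M\delta$, gives the claim with $K=4C_2M/\theta$.
\end{proof}

\section{Proofs of the main results}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
\step1 Write $u=u_\infty$ and $e=e_\infty$. Fix $p>n$ so close to $n$ that $u\in W^{2,p}$ and the results of Section \ref{S2} apply. Let $\mU\ni u$ be an open subset of $C^1(\overline\Om)$ in which $u$ minimises, and set
\begin{equation}\label{3.1}
e_\mU(g):=\inf\big\{\|F(\J^2v)-g\|_\infty:v\in\mU\cap\W_{u_0}\big\}.
\end{equation}
Let $S:=\{|F(\J^2u)|=e\}$, $s:=\sgn F(\J^2u)$ and $m:=1+|\D^2u|$. For $x\in S$ and $Y=(Y_0,Y_1,Y_2)$ define
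\[
\Theta(x,Y):=\max\big\{s(x)\,(cY_0+b\cdot Y_1+a:Y_2):(c,b,a)\in\p_*F(\J^2u(x))\big\}.
\]
This is Clarke's directional derivative of $s(x)F(x,\cdot)$. It is measurable in $x$ and sublinear in $Y$, and $|\Theta|\le C(m|Y_0|+m|Y_1|+|Y_2|)$.

Let $w\in W^{2,p}_0(\Om)$, $\chi\in C^1(\overline\Om)$ and $\mu\in\R$. For small $t>0$, apply Proposition \ref{penalty} with $v=u+tw$, $g=t\chi$ and $\ell=e+t\mu$. The quotients
\[
t^{-1}\big(|F(\J^2(u+tw))-t\chi|-e-t\mu\big)_+
\]
are dominated in $L^p$, and tend to zero a.e.\ outside $S$. Fatou's lemma gives
\begin{equation}\label{3.2}
\limsup_{t\downarrow0}\frac{e_\mU(t\chi)-e_\mU(0)}t\le\mu+K\big\|\big(\Theta(\cdot,\J_*^2w)-s\chi-\mu\big)_+\big\|_{L^p(S)}.
\end{equation}

\step2 The set of all $\phi\in L^p(S)$ such that $\phi\ge\Theta(\cdot,\J^2_*w)$ for some $w\in W^{2,p}_0(\Om)$ is a convex cone, which contains the non-negative functions. By \eqref{3.2} with $\chi=0$ and $\mu=-1$, the set $S$ has positive measure and this cone has distance at least $1/K$ from the constant $-1$. By separation, there is $\rho\in L^{p'}(S)$ with
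\begin{equation}\label{3.3}
\rho\ge0,\qquad\rho\not\equiv0,\qquad\int_S\rho\,\Theta(\cdot,\J^2_*w)\ge0\quad\text{for all }w\in W^{2,p}_0(\Om).
\end{equation}

\step3 Let $\rho\in L^{p'}(S)$ be any function satisfying \eqref{3.3}. Extend it by zero and set $f:=s\rho$. Consider the weighted $L^1$ space on $\{\rho>0\}$ with norm $\int\rho\,(m|Y_0|+m|Y_1|+|Y_2|)$. On this space, $Y\mapsto\int\rho\,\Theta(\cdot,Y)$ is continuous and sublinear, and it is non-negative on the subspace of jets $\J^2_*w$.

By the Hahn--Banach theorem, it dominates a linear functional which vanishes on that subspace. This functional is continuous, so it has the form $\int f\,(cY_0+b\cdot Y_1+a:Y_2)$. Testing the domination with constant multiples of indicator functions shows that $(c,b,a)\in\p_*F(\J^2u)$ a.e.\ in $\{\rho>0\}$. Elsewhere we take any measurable selection. Thus $f$ solves \eqref{1.4}, and
\begin{equation}\label{3.4}
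f\not\equiv0,\qquad|f|\,F(\J^2u)=ef\quad\text{a.e.\ in }\Om.
\end{equation}

\step4 By \eqref{1.2}, $a$ is elliptic and $|b|+|c|\le Cm$. In case (P), Proposition \ref{plane}(ii) gives $f\ne0$ a.e. It also shows that the set $\Sigma$ of points near which $\sgn(f)$ is not a.e.\ constant is a nullset. This set is relatively closed by definition.

In case (Q), we have $a=\sigma A_u$, where $A_u:=A(\J^1u)$ and $\sigma$ lies between two positive constants. The function $\tilde f:=\sigma f$ solves \eqref{1.4} with the coefficients $(c/\sigma,b/\sigma,A_u)$. By Lemma \ref{loglip}, $A_u\in W^{1,q}$ and $b,c\in L^q$ for all $q$. For such coefficients, distributional solutions lie in $W^{1,q}_\loc$ \cite[Cor.\ 1.2.8]{BKR}. Hence
\[
\dv\big(A_u\D\tilde f+(\dv A_u-b/\sigma)\tilde f\big)+(c/\sigma)\tilde f=0.
\]
By Proposition \ref{sucp}, the relatively closed set $\Sigma:=\{\tilde f=0\}$ is countably $(n-1)$-rectifiable. In both cases $f\neq0$ a.e., so \eqref{3.4} gives \eqref{1.3}.

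\step5 Near each point of $\Om\setminus\Sigma$, the function $u$ solves $F(\J^1u,\D^2u)=\pm e$ with a fixed sign, and $\J^1u$ is H\"older continuous. In case (Q), the Schauder estimates give $u\in C^{2,\gamma}$. In case (P), the frozen equations have interior $C^{2,\gamma}$ estimates by Nirenberg's theorem \cite{Ni}, and Caffarelli's perturbation theorem \cite[Th.\ 8.1]{CC} gives the same conclusion. For smooth $F$, higher regularity follows by bootstrapping.
\end{proof}

\begin{remark}\label{R}
Lemma \ref{insertion}, Proposition \ref{penalty} and Steps 1--3 use (P) or (Q) only through Lemma \ref{dirichlet}. By (F3), that lemma also holds in every dimension for $F=G(X)-g(x)$, with $G$ uniformly elliptic and convex or concave, and $g$ Lipschitz. For these operators, every narrow minimiser of positive energy therefore satisfies \eqref{1.4} and \eqref{3.4}. We cannot deduce that $f\ne0$ a.e., because $a$ may be discontinuous, and for $n\ge3$ unique continuation can fail even for H\"older coefficients \cite{Pl}.
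\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $(u_j)$ be a minimising sequence of finite energy. We have $a_j:\D^2u_j=F(\J^2u_j)-F(\J^1u_j,0)$ with $a_j$ elliptic, and in case (Q) $a_j$ is a multiple of $A(x)$. By (F2) or \cite[Th.\ 9.15]{GT}, there is a fixed $p>n$ with $\|u_j\|_{W^{2,p}}\le C(1+\|u_j\|_{C^1})$.

Suppose that $\|u_j\|_{C^1}\to\infty$ along a subsequence. Then a further subsequence of $(u_j-u_0)/\|u_j\|_{C^1}$ converges in $C^1$, and weakly in $W^{2,p}$, to some $w\in W^{2,p}_0(\Om)\setminus\{0\}$. Put $h:=C(|w|+|\D w|)$. In case (P), (F4) gives $\mM^-(\D^2w)\le h$ and $\mM^+(\D^2w)\ge-h$, so $|a:\D^2w|\le h$ for some elliptic $a$. In case (Q), weak convergence gives the same inequality with $a=A$. Thus $w$ solves a linear equation with bounded lower order coefficients. As in the proof of Corollary \ref{cauchy}, $w=0$, a contradiction.

So $(u_j)$ is bounded in $W^{2,p}$. By (F4), any weak limit point is a minimiser.

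(ii) Take $\varrho_0$ from Lemma \ref{dirichlet} for $u=u_*$, and let $u_0^j\to u_*$ in $C^2$. For large $j$, that lemma and (F4) show that $\F_\infty$ attains its minimum over $\W_{u_0^j}\cap\{\|v-u_*\|_{C^1}\le\varrho_0\}$ at some $v_j$. The sequence $(v_j)$ is bounded in $W^{2,p}$, and $\F_\infty(v_j)\le\F_\infty(u_0^j)\to0$. Each of its $C^1$ limit points solves $F=0$ and has the Cauchy data of $u_*$, so it equals $u_*$ by Corollary \ref{cauchy}. Hence, for large $j$, $v_j$ lies in the interior of the ball and is a narrow minimiser.

(iii) Suppose that $\phi\in W^{2,p}_0(O)$ strictly lowers the energy of the global minimiser $u$ on $O$. Then $e:=\F_\infty(u)>0$, and $u+\phi$ is a global minimiser with $|F(\J^2(u+\phi))|<e$ a.e.\ in $O$. This contradicts Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mU$ range over a countable base of the topology of $C^1(\overline\Om)$, together with the whole space. We discard those $\mU$ for which the function $e_\mU$ of \eqref{3.1} is infinite. Each remaining $e_\mU$ is Lipschitz on the separable Banach space $C^k(\overline\Om)$. It is therefore Gateaux differentiable outside a Gaussian nullset \cite[Th.\ 6.42]{BL}.

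It suffices to show that, if $e_\mU$ is differentiable at $g$, then the infimum $e_\mU(g)$ is attained at most once. Replacing $F$ by $F-g$, we assume $g=0$. If $e:=e_\mU(0)=0$, the claim is Corollary \ref{cauchy}. So let $e>0$, let $\Gamma$ be the derivative of $e_\mU$ at $0$, and let $u$ be any minimiser in $\mU$. By Theorem \ref{T1}, $S=\Om$ up to a nullset, and \eqref{3.2} reads
\begin{equation}\label{3.5}
\Gamma(\chi)\le\mu+K\big\|\big(\Theta(\cdot,\J^2_*w)-s\chi-\mu\big)_+\big\|_p.
\end{equation}
With $w=0$ and $\mu=0$ we get $|\Gamma(\chi)|\le K\|\chi\|_p$. Hence $\Gamma(\chi)=-\int\varphi\chi$ for a function $\varphi\in L^{p'}(\Om)$, and \eqref{3.5} extends to all $\chi\in L^p(\Om)$. Note that $\varphi$ does not depend on $u$. Put $\rho:=s\varphi$ and make three choices in \eqref{3.5}:
\begin{itemize}
\item $w=0$, $\mu=0$ and $s\chi\ge0$ give $\rho\ge0$;
\item $w=0$, $\mu=-1$ and $\chi=s$ give $\int\rho\ge1$;
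\item $\mu=0$ and $\chi=s\,\Theta(\cdot,\J_*^2w)$ give $\int\rho\,\Theta(\cdot,\J^2_*w)\ge0$.
\end{itemize}
Thus $\rho$ satisfies \eqref{3.3}. Steps 3 and 4 of the proof of Theorem \ref{T1} show that $F(\J^2u)=e\sgn(\varphi)$ a.e. The right-hand side is the same for all minimisers in $\mU$, so they coincide by Corollary \ref{cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) We use polar coordinates $(r,\theta)$. The operator $F(X)=\tr X+\e(\kappa_2-\kappa_1)$ is sublinear and uniformly elliptic.

\step1 For a radial function $v$ and $y:=v'/r$, we have $F(\D^2v)=2y+ry'+\e|ry'|$. So $F(\D^2v)=h$ is equivalent to $ry'=H(h-2y)$, with $H$ Lipschitz and strictly increasing. Let $u\in C^{1,1}(\overline\Om)$ be the radial function with
\[
u=-r^2/4\ \text{ on }[1,2],\qquad u'/r=\tfrac12-(2/r)^{2/(1+\e)}\ \text{ on }[2,3].
\]
Then $F(\D^2u)=-1$ for $r<2$ and $F(\D^2u)=1$ for $r>2$. Let $u_0$ be smooth and radial, with the Cauchy data of $u$.

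Suppose that a radial $v\in\W_{u_0}$ had $\F_\infty(v)<1$. Comparison for the differential equation, forwards from $r=1$ and backwards from $r=3$, would give $v'>u'$ on $(1,3)$. This is incompatible with the boundary values. So every radial competitor has energy at least $1$.

\step2 On $[2,3]$ the radial eigenvalue of $\D^2u$ is strictly the larger one. So $F$ is smooth near $\D^2u$ there, with linearisation
\[
\mL w=(1+\e)w_{rr}+(1-\e)(w_r/r+w_{\theta\theta}/r^2).
\]
For a large integer $j$, choose $\gamma>0$ with $\mL(r^{-\gamma}\cos j\theta)=0$; it is comparable to $j$. Let $\xi\in C_c^\infty(1,3)$ equal $1$ on $[\frac32,\frac52]$, and set
\begin{align*}
w_-&:=\xi(r)(r/2)^j\big(\cos j\theta-\tfrac\e2\big)+\tfrac\e8(r-1)^2&&\text{for }r\le2,\\
w_+&:=\xi(r)(2/r)^\gamma\cos j\theta-\tfrac\e8(3-r)^2&&\text{for }r\ge2.
\end{align*}
We have $F(\D^2(r^j\cos j\theta))=2\e j(j-1)r^{j-2}$ and $F(\D^2r^j)\le2j(j-1)r^{j-2}$. By sublinearity, $r^j(\cos j\theta-\frac\e2)$ is a subsolution of $F=0$. Further, $-F(-\D^2(r-1)^2)\ge2(1-\e)$ on $[1,2]$, and $\mL(3-r)^2\ge1$ on $[2,3]$. The errors due to $\xi$ are exponentially small in $j$. Hence, for large $j$ and some $c>0$,
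\[
F(\D^2w_-)\ge c\ \text{ for }r\le2,\qquad\mL w_+\le-c\ \text{ for }r\ge2.
\]
At $r=2$ we have $w_+-w_-=\e/4>0$. So $w_\pm$ extend to smooth functions on $\overline\Om$ with zero Cauchy data and $w_-<w_+$ in $\Om$.

\step3 Put $\psi_\pm:=u+tw_\pm$, with $t>0$ small. For $r<2$ we have $F(\D^2\psi_-)=-1+tF(\D^2w_-)$, while $F(\D^2\psi_+)$ is close to $-1$. For $r>2$ we have $F(\D^2\psi_+)=1+t\mL w_++O(t^2)$, while $F(\D^2\psi_-)$ is close to $1$. Lemma \ref{insertion} gives $\inf\F_\infty\le1-ct/2$.

A global minimiser exists by Theorem \ref{T2}, and by Step 1 it is not radial. Its rotations form a continuum of minimisers. Replacing $\kappa_2-\kappa_1$ by $((\kappa_2-\kappa_1)^2+\delta^2)^{1/2}$ changes all energies by at most $\delta$. For small $\delta$ this gives the analytic example.

\smallskip
(ii) Let $\chi,\beta\ge0$ be smooth and positive exactly on a ball $O\Subset\Om$ and on $(-1,1)$, respectively. For $M>0$ and $t\in[-2,2]$ put $B(x,\eta):=M\chi(x)\beta(\eta-t)$. Minimisers exist by Theorem \ref{T2}. Testing with a function equal to $4$ on $O$ shows that their energy is at most a constant $C$ independent of $M$ and $t$. Since $\int_\Om\Delta u=0$, each minimiser satisfies
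\[
M\int_\Om\chi\beta(u-t)\le C|\Om|,\qquad\|\Delta u\|_1\le2C|\Om|.
\]
In particular, the minimisers are bounded in $W^{1,q}_0(\Om)$ for $1<q<n/(n-1)$.

We claim that, for large $M$ and all $t$, no minimiser has mean value $t$ on $O$. Otherwise, letting $M\to\infty$, we obtain $t$ and $u\in W^{1,q}(O)$ with mean value $t$ and $|u-t|\ge1$ a.e. This is impossible, because a Sobolev function on a connected set cannot omit an interval of values while taking values on both sides of it.

Fix such an $M$. Let $I_+$ and $I_-$ be the sets of $t$ for which some minimiser has mean value on $O$ at least $t$ and at most $t$, respectively. They cover $[-2,2]$. They are closed, since the minimal energy is continuous in $t$ and the minimisers are bounded in $W^{2,p}$. As $u=0$ is a minimiser for $t=\pm2$, both sets are non-empty. So they intersect, and by the claim there are two distinct minimisers at any common point.
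\end{proof}

\end{document}
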